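# IDEAL LATTICES AND PURELY INFINITE ALGEBRAS OF SUBSHIFTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev and Exel used a cost function to characterize the subshifts $X$ whose Carlsen–Matsumoto algebra $\mathcal O_X$ is simple. Cost in fact describes the whole lattice of gauge-invariant ideals, and we determine exactly which lattices occur. They are the ideal lattices of unital AF-algebras in which any two comaximal compact ideals have compact intersection.

We then determine all purely infinite algebras of the form $\mathcal O_X$, with no restriction on their ideals. They are the unital purely infinite algebras which satisfy this lattice condition and are stably isomorphic to the algebra of a partially defined local homeomorphism of a zero-dimensional space. Two letters always suffice.

## 1. Introduction

The work of Matsumoto [20] and Carlsen [6] attaches a unital C\*-algebra $\mathcal O_X$ to every one-sided subshift $X$ over a finite alphabet. Thomsen [23] decided when this algebra is simple, assuming the shift to be surjective. Dokuchaev and Exel removed that assumption [12, Theorem 14.5]: $\mathcal O_X$ is simple if and only if $X$ is *hyper cofinal* and has a point which is not eventually periodic. Hyper cofinality asks that all points can be moved, at bounded cost, into any nonempty finite intersection of follower sets. It amounts to minimality of the spectral partial action.

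This criterion has since been extended to labelled spaces [9] and to countable alphabets [1]. There are also descriptions of the ideals of a given algebra [7], [8], [17]. These results do not say which ideal lattices, or which algebras, a finite alphabet can produce. The closest work we know of on that question consists of computations for particular families, such as the coded systems of [19], [21] and the $S$-gap shifts of [24].

Our first goal is to pass from minimality to arbitrary ideal lattices. Cost determines a space $P_X$ whose open sets are the gauge-invariant ideals, and hyper cofinality is the case in which $P_X$ is a point. In general $P_X$ is the primitive ideal space of a unital AF-algebra, and it obeys one further restriction:

**(C)** *If two compact open sets cover the space, then their intersection is compact.*

Theorem (8.2) shows that there are no other restrictions.

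Our second goal is to identify the algebras themselves in the purely infinite case. Consider the algebras of partially defined local homeomorphisms of zero-dimensional spaces, a class containing the algebras of countable graphs and of subshifts over countable alphabets. Theorem (8.3) shows that a purely infinite algebra is some $\mathcal O_X$ exactly when it is unital, is stably isomorphic to a member of this class, and satisfies (C).

The main difficulty is that an infinite amount of data must be carried by finitely many letters, while the spectrum $\Omega_X$ is dictated by the follower sets and cannot be chosen freely. We first use (C) to generate the tail equivalence of a Bratteli diagram by maps tending to the identity. An irrational rotation then serves as a clock, which lets these maps change late coordinates only rarely and forces the word to report those coordinates in between. The idea of storing information at ever sparser positions comes from the theory of symbolic extensions [3]. Finally we forbid the closed paths of an infinite graph, chosen so as to cancel all unwanted K-theory. The isomorphisms are supplied by Kirchberg's classification theorem, in the form proved by Gabe [14], [15].

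We make no claim about the range of the ideals which are not gauge-invariant, or about isomorphism classes outside the purely infinite case.

## 2. Cost and invariant sets

Compact spaces are not assumed to be Hausdorff.

**2.1. Definition.** A *system* $(V,T)$ consists of a second countable, locally compact, zero-dimensional Hausdorff space $V$ and a local homeomorphism $T$ from an open set $\operatorname{dom}T\subseteq V$ into $V$. We write $C^*(V,T)$ for the algebra of its Deaconu–Renault groupoid.

This groupoid is ample and amenable, and the gauge-invariant ideals of $C^*(V,T)$ correspond to the open invariant subsets of $V$ (see [17]). Let $P(V,T)$ be the sober space with this lattice of open sets. Write $V_U$ for the invariant set corresponding to an open set $U\subseteq P(V,T)$.

For compact open $K\subseteq V$, let $\ell(K)$ be the smallest $U$ with $K\subseteq V_U$. The sets $\ell(K)$ are exactly the compact open subsets of $P(V,T)$, and they form a countable basis.

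For a subshift $X\subseteq\Lambda^{\mathbb N}$ we use the notation of [12]. Thus $F_\beta=\{y\in X:\beta y\in X\}$, the spectral partial action on $\Omega_X$ is $\vartheta$, the stem map is $\sigma:\Omega_X\to X$, and $x\mapsto\xi_x$ is its canonical section.

Call a subset of $X$ *constructible* if it lies in the Boolean algebra generated by the sets $\{\alpha y:y\in F_\alpha\cap F_\beta\}$. The Stone space of this algebra is $\Omega_X$. We write $\hat E$ for the clopen set corresponding to $E$.

The maps $\vartheta_{\lambda^{-1}}$, for $\lambda\in\Lambda$, combine into an everywhere defined local homeomorphism $\hat S$ of $\Omega_X$, and $\mathcal O_X=C^*(\Omega_X,\hat S)$; see [12, Theorem 14.2] and [5]. Put $P_X=P(\Omega_X,\hat S)$. For constructible $E$, put
$$\operatorname{Cost}(E,x)=\inf\{|\alpha|+|\gamma|:\ x=\alpha y,\ \gamma y\in E\}.$$
When $E$ is an intersection of follower sets, this is the cost of [12]. The compactness argument of [12, Proposition 13.21] gives the following.

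**2.2. Proposition.** *For constructible $E$ and $E'$, one has $\ell(\hat E')\subseteq\ell(\hat E)$ if and only if $\sup_{x\in E'}\operatorname{Cost}(E,x)<\infty$.*

*Proof.* The set $E_n=\{x:\operatorname{Cost}(E,x)\le n\}$ is constructible, and $\hat E_n$ is the union of the sets $\vartheta_\alpha\vartheta_\gamma^{-1}(\hat E)$ with $|\alpha|+|\gamma|\le n$. The $\hat E_n$ increase to the saturation of $\hat E$. So the compact set $\hat E'$ lies in that saturation exactly when $E'\subseteq E_n$ for some $n$. $\square$

Thus cost determines $P_X$. By [12, Proposition 13.21], $P_X$ is a point exactly when $X$ is hyper cofinal.

**2.3. Definition.** An *AF spectrum* is a nonempty compact sober space with a countable basis of compact open sets.

By [4], these are the primitive ideal spaces of the nonzero unital AF-algebras.

**2.4. Proposition.** *If $V$ is compact and nonempty and $\operatorname{dom}T=V$, then $P(V,T)$ is an AF spectrum satisfying* (C). *In particular this holds for $P_X$.*

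*Proof.* Only (C) needs proof. Suppose that $U_1=\ell(K_1)$ and $U_2=\ell(K_2)$ cover $P(V,T)$. Choose a clopen partition $V=E_1\sqcup E_2$ with $E_i\subseteq V_{U_i}$, and let
$$K=(K_1\cap E_2)\cup(K_2\cap E_1)\cup(E_1\cap T^{-1}E_2)\cup(E_2\cap T^{-1}E_1).$$
This is a clopen subset of $V_{U_1\cap U_2}$.

Consider an orbit in $V_{U_1\cap U_2}$. If it meets both $E_1$ and $E_2$, it meets one of the last two sets in this union. Otherwise it meets one of the first two, because it meets both $K_1$ and $K_2$. Hence $U_1\cap U_2=\ell(K)$. $\square$

**2.5. Example.** The sequences in $M_2$ which converge to a diagonal matrix form a unital AF-algebra. Its primitive ideal space is a convergent sequence with two limits, and this space violates (C).

Recall that a groupoid is *essentially principal* if the points with trivial isotropy are dense in every closed invariant set.

**2.6. Proposition.** *The algebra $C^*(V,T)$ is purely infinite if and only if its groupoid is essentially principal and every nonzero projection of $C_0(V)$ is properly infinite in it. In that case it is $\mathcal O_\infty$-stable and all its ideals are gauge-invariant.*

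*Proof.* Bönicke and Li [2] show that, for an essentially principal, amenable, ample groupoid, all ideals come from open invariant sets. They also show that pure infiniteness, strong pure infiniteness and the stated condition on projections are then equivalent. For separable nuclear algebras, strong pure infiniteness is $\mathcal O_\infty$-stability [18].

It remains to exclude pure infiniteness when essential principality fails on some closed invariant set. Baire's theorem and the openness of $T$ then give a nonempty relatively open subset $O$ on which $T^n=\mathrm{id}$, for some $n\ge1$. Take $n$ minimal, and shrink $O$ so that $O\cap T^kO=\emptyset$ for $0<k<n$. The reduction of the groupoid to $O$ is $O\times\mathbb Z$. So a quotient of $C^*(V,T)$ has a nonzero commutative hereditary subalgebra, and $C^*(V,T)$ is not purely infinite. $\square$

## 3. Presentations

In this section $P$ is a second countable sober space. A C\*-algebra *over $P$* is a separable algebra $A$ with a continuous map $\operatorname{Prim}A\to P$. It has an ideal $A(U)$ for each open $U\subseteq P$. We work in the triangulated category $E(P)$ of Dadarlat and Meyer [10], and use two theorems.

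**(E1)** A morphism $A\to B$ of $E(P)$ is invertible if and only if its image in $E(A(U),B(U))$ is invertible for every $U$ [10]. If all $A(U)$ and $B(U)$ are in the bootstrap class, it therefore suffices that it induce isomorphisms $K_*(A(U))\to K_*(B(U))$.

**(E2)** Let $A$ and $B$ be unital, separable, nuclear and $\mathcal O_\infty$-stable, with primitive ideal space $P$. If there is an $E(P)$-equivalence taking $[1_A]$ to $[1_B]$, then $A\cong B$. This is the classification theorem of [15], since $E(P)$ and $KK(P)$ agree on such algebras by [14].

A *$P$-space* is a space $V$ as in (2.1), with a continuous map to $P$. We write $V_U$ for the preimage of $U$, and $\mathbb Z[V]=C_c(V,\mathbb Z)$.

**3.1. Definition.** A homomorphism $\delta:\mathbb Z[V]\to\mathbb Z[V']$ is *regular* if it is a difference of two positive homomorphisms, each sending every $\mathbb Z[V_U]$ into $\mathbb Z[V'_U]$. Its restriction to $\mathbb Z[V_U]\to\mathbb Z[V'_U]$ is denoted by $\delta_U$.

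A *presentation* is a regular homomorphism, viewed as a complex with two terms. An *equivalence* of presentations is a chain map with regular components which induces isomorphisms on $\ker\delta_U$ and $\operatorname{coker}\delta_U$ for all $U$. Presentations are *equivalent* if they are joined by finitely many equivalences, in either direction.

**3.2. Lemma.** *A regular homomorphism $\delta$ determines a morphism $C_0(V)\to C_0(V')$ of $E(P)$, additively and functorially. Its cone satisfies*
$$K_0(\operatorname{Cone}(\delta)(U))=\operatorname{coker}\delta_U,\qquad K_1(\operatorname{Cone}(\delta)(U))=\ker\delta_U .$$
*An equivalence of presentations gives an $E(P)$-equivalence of cones inducing the same map on cokernels.*

*Proof.* By Elliott's theorem, a positive homomorphism is induced by a \*-homomorphism $C_0(V)\to C_0(V')\otimes\mathcal K$. If the former respects the sets $U$, so does the latter, since membership of a projection in an ideal can be read off its rank function.

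Two such \*-homomorphisms are unitarily conjugate on each member of an increasing sequence of finite-dimensional subalgebras with dense union. Successive unitaries differ by a unitary in the commutant of the image of the previous subalgebra. That commutant is AF, so its unitary group is path connected. The two \*-homomorphisms are therefore homotopic over $P$. Direct sums and compositions give additivity and functoriality, and we extend to differences.

The K-groups come from the six-term sequence. A commuting square extends to a morphism of exact triangles, and (E1) applies to the resulting map of cones. $\square$

**3.3. Proposition.** *Let $P=P(V,T)$, and define $L:\mathbb Z[\operatorname{dom}T]\to\mathbb Z[V]$ by $Lf(v)=\sum_{Tv'=v}f(v')$. Then $C^*(V,T)$ is $E(P)$-equivalent to $\operatorname{Cone}(1-L)$, compatibly with the canonical maps from $C_0(V)$.*

*Proof.* Consider the Toeplitz extension $0\to\mathcal J\to\mathcal T\to C^*(V,T)\to0$, with $\mathcal T(U)=C_0(V_U)\mathcal T$. Since $V_U$ is invariant, the part of this extension over $U$ is the Toeplitz extension of $(V_U,T)$. By [16, Section 8] and (E1), the canonical embeddings $i:C_0(V)\to\mathcal T$ and $j:C_0(\operatorname{dom}T)\to\mathcal J$ are $E(P)$-equivalences.

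Partition $\operatorname{dom}T$ into compact open sets $D_r$ on which $T$ is injective, and let $v_r\in\mathcal T$ be the associated partial isometries. On $C(D_r)$ we have the orthogonal decomposition
$$i(f)=j(f)+v_r\,i(Lf)\,v_r^*.$$
Hence the inclusion $\mathcal J\to\mathcal T$ corresponds to $1-L$. $\square$

## 4. Small moves

From here to the end of Section 7, $P$ is an AF spectrum satisfying (C).

Take a rooted Bratteli diagram of a unital AF-algebra with primitive ideal space $P$, double each edge, and let $Y$ be the path space. Then $Y$ is a $P$-space, and the $Y_U$ are its open tail-invariant sets. Because of the doubling, $Y=Y_0\times2^{\mathbb N}$, with the map to $P$ depending only on the first factor. Put $\mathcal C=\mathbb Z[Y]$.

Enumerate the edges level by level. Let $y_j\in\{0,1\}$ record whether the path $y$ uses the $j$th edge. A map $Y\to Y$ is *$j$-tame* if it changes only $y_1,\dots,y_j$, in a way depending only on these coordinates. An *exchange* is a homeomorphism between two cylinders which replaces one initial path by another with the same endpoint.

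A continuous map $\psi:D\to V$, defined on a compact open subset $D$ of a $P$-space $V'$, is *admissible* if $\psi^{-1}(V_U)\subseteq V'_U$ for all $U$. We write $\psi^*f$ for $f\circ\psi$, extended by zero.

Within $Y$, admissibility means that $\psi(y)$ lies in the closure of the tail class of $y$. Tame maps are thus admissible. Conversely, an admissible map can be approximated near each point by an exchange, so every admissible map $Y\to Y$ is a uniform limit of tame maps.

The next lemma is the only place in the construction where (C) is used.

**4.1. Lemma.** *Given countably many admissible maps in $Y$, there are admissible maps $\phi_m:Y\to Y$, for $m\ge1$, which converge uniformly to the identity and have the following property. Each given map, and each exchange, agrees near every point of its domain with a composition of the $\phi_m$.*

*Proof.* Let $\mathcal R_n$ be the relation of agreeing beyond level $n$, and let $\mathcal P$ be a clopen partition of $Y$. We claim that, for some $n$, tail equivalence is generated by $\mathcal R_n$ together with the tail-equivalent pairs lying in a single atom of $\mathcal P$.

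Let $K$ be a union of atoms. By (C), $\ell(K)\cap\ell(Y\setminus K)$ is compact. It is the increasing union of the sets $\ell(K_n)$, where $K_n$ consists of the points of $K$ which are $\mathcal R_n$-related to a point outside $K$. So for large $n$, every tail class which meets both $K$ and its complement contains an $\mathcal R_n$-pair crossing between them. An $n$ which works for all $K$ proves the claim.

Take partitions $\mathcal P_0=\{Y\},\mathcal P_1,\dots$ with mesh tending to zero, and corresponding integers $0=n_0<n_1<\cdots$. A composition of exchanges is determined near a point by its value at that point. By the claim and compactness, the exchanges of level $n_{k+1}$ are therefore locally compositions of exchanges of level $n_k$ and finitely many exchanges acting within atoms of $\mathcal P_k$. Extend these last ones by the identity. As $k$ varies, they tend to the identity and locally generate all exchanges.

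Finally let $\psi_i$ be the $i$th given map. Cover its domain by finitely many cylinders, on each of which some exchange $g$ is within $1/i$ of $\psi_i$. Adjoin the admissible maps $\psi_i g^{-1}$, extended by the identity. They move points by at most $1/i$. $\square$

Call a compact $P$-space a *retract* if it is isomorphic over $P$ to $\psi(D)$, where $D\subseteq Y$ is clopen and $\psi:D\to D$ is admissible and idempotent.

Call a presentation *elementary* if its two spaces are countable disjoint unions of retracts, and its matrix entries are integer combinations of pull-backs by admissible maps.

**4.2. Lemma.** *If $P(V,T)=P$, then the presentation $1-L$ is elementary.*

*Proof.* Partition $V$ into compact open sets, and $\operatorname{dom}T$ into compact open sets on which $T$ is injective. The entries then have the required form. It remains to show that a compact open $K\subseteq V$ is a retract. We use Vaught's back-and-forth method; compare [11].

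Let $E\subseteq V\times2^{\mathbb N}$ be compact open, and suppose $\ell(E)=U_1\cup U_2$ with $U_i$ compact open. By compactness, $E=E_1\cup E_2$ with $E_i$ compact open and $\ell(E_i)=U_i$. Split $E_1\cap E_2$ according to a sufficiently late coordinate of $2^{\mathbb N}$, and keep one half in each $E_i$. This makes the union disjoint without changing $\ell(E_i)$. Clopen subsets of $Y=Y_0\times2^{\mathbb N}$ can be split in the same way.

Choose a clopen $D\subseteq Y$ with $\ell(D)=\ell(K)$. Refining partitions alternately on the two sides gives an $\ell$-preserving isomorphism between the clopen algebras of $K\times2^{\mathbb N}$ and $D$. So $D\cong K\times2^{\mathbb N}$ over $P$, and we retract the second factor to a point. $\square$

We call the columns of a presentation its *relations*.

**4.3. Proposition.** *Every elementary presentation is equivalent to a presentation $\bigoplus_r\mathcal C\to\bigoplus_{i\ge0}\mathcal C e_i$ whose relations are finite sums*
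$$f\longmapsto\sum_i\big(c_{ri}f+n_{ri}\,\phi_{m(i)}^*f\big)e_i,\qquad c_{ri}\in\mathcal C,\quad n_{ri}\in\mathbb Z.\tag{4.3.1}$$
*Here $(\phi_m)$ is as in* (4.1), *and $m(i)$ depends only on $i$. The generators $e_0$ and $e_1$ may be made to represent any two prescribed elements of the cokernel.*

*Proof.* The group of a retract is $q\mathcal C$, where $q=\psi^*$ is idempotent. Eilenberg's swindle
$$(f_0,f_1,f_2,\dots)\longmapsto\big(f_0+(1-q)f_1,\ qf_1+(1-q)f_2,\ \dots\big)$$
is an isomorphism $q\mathcal C\oplus\mathcal C^{(\mathbb N)}\to\mathcal C^{(\mathbb N)}$. Its entries, and those of its inverse, are combinations of admissible pull-backs. After adding the identity of $\mathcal C^{(\mathbb N)}$ to the presentation, we may thus assume that all summands are $\mathcal C$.

Apply (4.1) to the maps occurring in the matrix. Each relation becomes a finite sum of terms $c\,\phi_{m_1}^*\cdots\phi_{m_k}^*(f)\,e$, with $c\in\mathcal C$ and $e$ a generator. For each term with $k\ge1$, adjoin generators $e'_1,\dots,e'_k$, assign the index $m_j$ to $e'_j$, and adjoin the relations
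$$fe'_1-cfe,\qquad fe'_{j+1}-\phi_{m_j}^*(f)e'_j\quad(1\le j<k).$$
The inclusion into the enlarged presentation is an equivalence, because the quotient is triangular with identity diagonal. Adding combinations of the new relations to the old ones replaces the term by $\phi_{m_k}^*(f)e'_k$. Assign arbitrary indices to the old generators.

Finally, a prescribed element $u$ of the target group is represented by a new generator $e$ with the relation $f\mapsto fe-fu$. $\square$

## 5. A subshift with a clock

Fix a sequence $(\phi_m)$ as in (4.1) and an irrational $\theta\in(0,1)$. Let $Z$ be the circle $\mathbb R/\mathbb Z$ with each point $n\theta$ doubled. This is a Cantor set, on which rotation by $\theta$ induces a minimal homeomorphism $\rho$.

Let $\eta$ be the characteristic function of the clopen arc from $0$ to $\theta$. Comparing jumps shows that $1$ and the functions $\eta\circ\rho^n$, for $n\in\mathbb Z$, form a basis of $\mathbb Z[Z]$.

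Fix an undoubled point $z_0$. Choose disjoint clopen arcs with distinct endpoints, lying in $(z_0,z_0+\frac14)$ and converging to $z_0$. Divide them into three infinite families. Let $N_1$ be the union of the first family, let $N_*$ be the union of the second, and list the third as $Q_1,Q_2,\dots$. We arrange that the left endpoints $n\theta$ in the first family have $n$ unbounded above and below. Let $N_0$ be the remaining open part of $Z\setminus\{z_0\}$.

**5.1. Lemma.** *If $z\ne z'$, there are both positive and negative $n$ for which one of $\rho^nz,\rho^nz'$ lies in $N_0$ and the other in $N_1$.*

*Proof.* If $z$ and $z'$ are the two copies of a doubled point, move that point to a left endpoint in the first family. Otherwise we may assume that $z'=z-\varepsilon$ on the circle, with $0<\varepsilon\le\frac12$. Move $z$ into $N_1\cap(z_0,z_0+\varepsilon)$. Then $z'$ moves into $(z_0-\frac12,z_0)\subseteq N_0$. $\square$

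Define $c:Y\times Z\to\{0,1,*\}$ by
$$c(y,z)=a\ \ (z\in N_a),\qquad c(y,z)=y_j\ \ (z\in Q_j),\qquad c(y,z_0)=*.$$
The sets $I_a=c^{-1}\{a,*\}$ are closed, and $1_{I_0}+1_{I_1}-1_{I_*}=1$.

Choose points $z_m\to z_\infty$ such that $z_0,z_1,\dots,z_\infty$ lie in distinct orbits, and put $\Sigma=\{z_1,z_2,\dots,z_\infty\}$. Choose $n_j$ so that any $n_j$ consecutive points of an orbit include a point of $Q_j$. Since $\Sigma$ is compact and disjoint from its translates, there are clopen sets $Z=\Sigma_0\supseteq\Sigma_1\supseteq\cdots$, with intersection $\Sigma$, such that
$$\Sigma_j\cap\rho^n\Sigma_j=\emptyset\qquad(j\ge1,\ 0<n\le n_j).$$

**5.2. Lemma.** *There is a continuous family of admissible maps $G_z:Y\to Y$, for $z\in Z$, such that $G_{z_m}=\phi_m$ for $1\le m<\infty$. It is locally constant off $\Sigma$, and $G_z$ is $j$-tame for $z\in\Sigma_j\setminus\Sigma_{j+1}$.*

*Proof.* Choose disjoint clopen neighborhoods $O_m$ of the $z_m$, converging to $z_\infty$ and not containing it. For each $m$, choose $j$-tame maps $g_{m,j}$ converging to $\phi_m$, each either the identity or within $1/m$ of $\phi_m$. Let $G_z=g_{m,j}$ on $O_m\cap(\Sigma_j\setminus\Sigma_{j+1})$, let $G_{z_m}=\phi_m$, and let $G_z$ be the identity elsewhere. Continuity at $z_\infty$ follows from $\phi_m\to\mathrm{id}$. $\square$

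Let $\Lambda_0=\{0,1,*,0',1',*'\}$. For $a\in\{0,1,*\}$, put $I_{a'}=I_a$ and
$$\tau_a(y,z)=(y,\rho z),\qquad \tau_{a'}(y,z)=(G_zy,\rho z).$$
A *trajectory* of $x=x_1x_2\ldots$ is a sequence $q^t=(y^t,z^t)$, for $t\ge0$, such that
$$q^t\in I_{x_t},\qquad q^{t-1}=\tau_{x_t}(q^t)\qquad(t\ge1).$$
By compactness, the words admitting a trajectory form a subshift $X_0$.

**5.3. Proposition.** *Each $x\in X_0$ has exactly one trajectory, and $\pi(x)=q^0$ depends continuously on $x$. One has $ax\in X_0$ if and only if $\pi(x)\in I_a$, and then $\pi(ax)=\tau_a\pi(x)$. Every point of $Y\times Z$ is $\pi(x)$ for some word $x$ in the letters $0$ and $1$.*

*Proof.* No $I_a$ meets both $Y\times N_0$ and $Y\times N_1$. So (5.1) shows that $x$ determines every $z^t$.

The $j$th coordinates of $y^{t-1}$ and $y^t$ agree unless $z^t\in\Sigma_j$. Suppose that $z^t\in\Sigma_j$. None of the next $n_j$ points lies in $\Sigma_j$, and one of them, say $z^{t'}$, lies in $Q_j$. Hence $y_j^t=y_j^{t'}$, and this coordinate is read from the letter $x_{t'}$. Thus $x$ determines $y^t_j$ whenever $z^t\in\Sigma_j$.

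Given $j$, let $t\ge1$ be least with $z^t\in\Sigma_j$. Then $y^0_j=y^{t-1}_j$. By (5.2), this depends only on $x_t$, on $z^t$, and on those $y^t_i$ for which $z^t\in\Sigma_i$. All of these are determined, so $q^0$ is unique. Applying this to the shifts of $x$ gives uniqueness of the trajectory.

Continuity follows from compactness. The other assertions follow from uniqueness and from $I_0\cup I_1=Y\times Z$. $\square$

For functions $h$ on $Y\times Z$, put
$$Rh(y,z)=h(y,\rho z),\qquad Jh(y,z)=h(G_zy,z),\qquad L_ah=1_{I_a}\,(h\circ\tau_a).$$
For a word $\beta=\beta_1\cdots\beta_n$, put $L_\beta=L_{\beta_n}\cdots L_{\beta_1}$. Notice that
$$L_0+L_1-L_*=R,\qquad L_{0'}+L_{1'}-L_{*'}=JR.\tag{5.4}$$
Let $\mathcal H$ be the $\mathcal C$-module of functions generated by
$$1,\qquad R^n\eta\ \ (n\in\mathbb Z),\qquad R^n1_{I_0},\ R^n1_{I_1}\ \ (n\ge0).\tag{5.5}$$

**5.6. Lemma.**

(i) *The functions* (5.5) *are linearly independent on each $\{y\}\times Z$. So they form a basis of $\mathcal H$, and $\mathcal H(U):=\mathbb Z[Y_U]\mathcal H$ consists of the elements vanishing off $Y_U\times Z$.*

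(ii) *$\mathcal H$ is a ring, invariant under every $L_a$.*

(iii) *$\mathcal H$ is spanned over $\mathbb Z$ by the $L_\beta1$, with $\beta$ unprimed.*

(iv) *If $1_E\in\mathcal H$, then $E$ contains a finite union of clopen rectangles with the same projection to $Y$ as $E$.*

*Proof.* Arbitrarily near $\rho^{-n}z_0$, the pair $(R^n1_{I_0},R^n1_{I_1})$ takes each of the values $(1,0)$, $(0,1)$, $(1,1)$ on some set $Y\times O$ with $O$ nonempty and clopen. All other generators are continuous along $Y\times\{\rho^{-n}z_0\}$. Together with our basis of $\mathbb Z[Z]$, this proves (i).

Subtracting singular parts gives a local description of $\mathcal H$. An integer-valued function lies in $\mathcal H$ exactly when it is locally constant off finitely many fibres $Y\times\{\rho^{-n}z_0\}$, with $n\ge0$, and near each of them is a $\mathcal C$-combination of $1$, $R^n1_{I_0}$ and $R^n1_{I_1}$. All values taken near such a fibre are taken, for the same $y$, on three sets $Y\times O$ as above. Compactness of $Z$ now gives (iv).

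Since $1_{I_0}1_{I_1}=1_{I_0}+1_{I_1}-1$, the local description shows that $\mathcal H$ is a ring. It is clearly $R$-invariant. Near $\rho^{-n}z_0$, the map $G_z$ is a fixed $j$-tame map, while $c(y,\rho^nz)$ does not involve $y_1,\dots,y_j$. So $J$ preserves the local description too, and (ii) follows.

For (iii), consider two distinct points of $Y\times Z$. For some $n\ge0$, the function $c(y,\rho^nz)$ is $0$ at one and $1$ at the other. This follows from (5.1) if the $Z$-coordinates differ, and otherwise from a visit to a suitable $Q_j$. The condition is open.

By compactness, given a clopen $K\subseteq Y\times Z$ and a large $N$, no $L_\beta1$ with $\beta\in\{0,1,*\}^N$ is nonzero on both $K$ and its complement. Multiplying the identity $1=R^N1=\sum_\beta\pm L_\beta1$ by $1_K$ puts $1_K$ in the span. The span also contains $fR^n1_{I_a}=R^nL_af$ for $f\in\mathcal C$, so it is all of $\mathcal H$. $\square$

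The ring $\mathcal H$ is generated by idempotents and contains $\mathcal C$. So it is the group of a compact $P$-space, with the subgroups $\mathcal H(U)$ as its filtration.

A *word operator* $\mathcal C\to\mathcal H$ is an integer combination of restrictions of the $L_\beta$. We use the same name for a map into a direct sum of copies of $\mathcal H$ with finitely many nonzero components, all of this form. Word operators are regular, because the $G_z$ are admissible. By (5.4) and (5.6.iii), they include $f\mapsto Jf$ and $f\mapsto fh$ for every $h\in\mathcal H$.

**5.7. Proposition.** *A presentation of the form* (4.3.1) *is equivalent to a presentation $\tilde\delta:\bigoplus\mathcal C\to\bigoplus_i\mathcal He_i$ whose relations are word operators. The equivalence preserves the classes of the $e_i$.*

*Proof.* Evaluation at $z_{m(i)}$ is a positive $\mathcal C$-linear map $\mathrm{ev}_i:\mathcal H\to\mathcal C$, and $\mathrm{ev}_i(Jf)=\phi_{m(i)}^*f$. Its kernel has the basis $h-\mathrm{ev}_i(h)$, where $h\ne1$ runs through (5.5).

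Replace $\phi^*_{m(i)}$ by $J$ in (4.3.1), and adjoin the relations $f\mapsto f(h-\mathrm{ev}_i(h))e_i$. Evaluating, and discarding the new relations, gives a chain map onto the original presentation. Over each $U$ it is surjective with acyclic kernel. $\square$

## 6. Forbidding closed paths

In this section $\Gamma$ is a countable directed graph with a base vertex $\star$ and with edges labelled by $\Lambda_0$. A *double edge* is a pair of parallel edges labelled $0$ and $1$. We assume the following.

**(Γ1)** Out-degrees are finite, in-degrees are bounded, and there is no loop at $\star$.

**(Γ2)** From every vertex there is a path of double edges to $\star$.

**(Γ3)** There is a set $W_0$ of vertices of bounded out-degree such that every vertex is reached from $\star$ by a path of double edges whose sources lie in $W_0$.

By greedy colouring, we can choose a finite alphabet $\Lambda$, a map $\lambda\mapsto\bar\lambda$ to $\Lambda_0$, and a letter for each edge lying over its label, so that:

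- edges with the same target, or with the same source in $W_0$, have different letters;
- each edge into or out of $\star$ has a letter used by no other edge.

We also include in $\Lambda$ two *neutral* letters over each element of $\Lambda_0$, said to be of the first and second kind, which are used by no edge.

**6.1. Definition.** Let $X$ be the subshift of those $x\in\Lambda^{\mathbb N}$ such that $\bar x\in X_0$ and no nonempty subword of $x$ spells a path from $\star$ to $\star$.

Some neutral letter can be prefixed to any point, so $X$ is surjective. Write $\pi(x)$ for $\pi(\bar x)$, and $p(x)$ for its $Y$-coordinate.

For $w\ne\star$, put $s(x)=w$ if a prefix of $x$ spells a path from $w$ to $\star$ which meets $\star$ only at its end. Such a path must end at the first letter of $x$ belonging to an edge into $\star$, and it is then determined by reading backwards. So $w$ is unique. Put $s(x)=\infty$ if there is no such path.

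Let $\chi_w$ be the characteristic function of the open set $\{s=w\}$, and let $\chi_\star=1$. For a function $\varphi$ on $X$, let $L_\lambda\varphi(x)=\varphi(\lambda x)$, interpreted as $0$ when $\lambda x\notin X$. Thus $L=\sum_\lambda L_\lambda$ is the operator of (3.3). Identifying $h\in\mathcal H$ with $h\circ\pi$, we obtain
$$L_\lambda(h\chi_w)=(L_{\bar\lambda}h)\sum_{w\xrightarrow{\lambda}w'}\chi_{w'}\quad(w\ne\star),\qquad
L_\lambda(h\chi_\star)=(L_{\bar\lambda}h)\Big(\chi_\star-\sum_{\star\xrightarrow{\lambda}w'}\chi_{w'}\Big).\tag{6.2}$$
Hence $\mathcal B=\sum_w\mathcal H\chi_w$ is a unital ring invariant under every $L_\lambda$. We view $\mathcal D=\mathbb Z[\Omega_X]$ as a ring of functions on $X$ as well.

**6.3. Lemma.**

(i) *Let $q\in Y\times Z$, and let $w$ be $\infty$ or a vertex other than $\star$. Then $(\pi(x),s(x))=(q,w)$ for some $x\in X$ with $\bar x$ unprimed. In particular, the sum defining $\mathcal B$ is direct.*

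(ii) *$\mathcal B\subseteq\mathcal D$, and for each $\varphi\in\mathcal D$ one has $L_\beta\varphi\in\mathcal B$ for all sufficiently long $\beta$.*

*Proof.* For (i), take a word in $0$ and $1$ over $q$, as in (5.3). Lift its beginning along a shortest path of double edges from $w$ to $\star$, and lift the rest to neutral letters. If $w=\infty$, use only neutral letters.

For (ii), neutral words and (5.6.iii) give $\mathcal H\subseteq\mathcal D$. Suppose that $w\in W_0$, that $\chi_w\in\mathcal D$, and that a double edge leads from $w$ to $w'$. By (6.2), both $1_{I_0}\chi_{w'}$ and $1_{I_1}\chi_{w'}$ lie in $\mathcal D$, and hence so does $\chi_{w'}$. Now (Γ3) gives $\mathcal B\subseteq\mathcal D$.

The maps $L_\beta$ are multiplicative. If $\varphi$ is the characteristic function of $\{\alpha y:y\in F_\alpha\cap F_\gamma\}$ and $|\beta|\ge|\alpha|$, then $L_\beta\varphi$ is zero or a product of two functions of the form $L_\mu1$. These lie in $\mathcal B$. $\square$

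Consequently every constructible set is a finite disjoint union of sets $\beta E$, with $E\subseteq F_\beta$ and $1_E\in\mathcal B$.

**6.4. Lemma.** *If $1_E\in\mathcal B$, then $K=p(E)$ is clopen. There are two injections $p^{-1}(K)\to E$ with disjoint ranges, of the form $x\mapsto\gamma_k(x)x$ for $k=1,2$. Each $\gamma_k$ takes finitely many values, each on a constructible set, and neither of $\gamma_1(x),\gamma_2(x)$ is a prefix of the other.*

*Proof.* By (5.6.iv) and (6.3.i), $K$ is a finite disjoint union of clopen sets $K_i$ such that
$$\{x:\pi(x)\in K_i\times Z_i,\ s(x)=w_i\}\subseteq E,$$
for some nonempty clopen $Z_i\subseteq Z$ and some values $w_i$ of $s$.

Let $p(x)\in K_i$. Prefix to $x$ first a neutral letter of the second kind, then $n$ neutral letters of the first kind, and then the letters along a fixed shortest path of double edges from $w_i$ to $\star$. Omit the path if $w_i=\infty$. At each step use the label $0$ if it is allowed, and $1$ otherwise.

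The resulting point has the same $Y$-coordinate as $x$, and $s$ takes the value $w_i$ on it. Since $\rho$ is minimal, we can choose $n$ as a locally constant function of $\pi(x)$ so that the new $Z$-coordinate lies in $Z_i$. Make two such choices which differ everywhere.

The first neutral letter of the second kind marks the end of the inserted word. This gives injectivity, disjointness of the ranges, and the assertion about prefixes. $\square$

**6.5. Theorem.** *The algebra $\mathcal O_X$ is purely infinite, with primitive ideal space $P$. It is $E(P)$-equivalent to the cone of $d=(1-L)|_{\mathcal B}$, where $\mathcal B$ is filtered by $\mathcal B(U)=\bigoplus_w\mathcal H(U)\chi_w$. This equivalence preserves the classes of the projections in $\mathcal B$.*

*Proof.* By (6.4) and the remark preceding it, every nonzero projection of $C(\Omega_X)$ is properly infinite in $\mathcal O_X$. The same maps show that a nonempty relatively open subset of a closed invariant set contains points with different stems. On the other hand, the fixed points of $\vartheta_g$, for a given $g\ne1$, all have the same stem [12, Proposition 12.5]. By Baire's theorem the groupoid is essentially principal, so (2.6) applies.

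Put $\hat p=p\circ\sigma$. For open $U\subseteq P$, let
$$\Omega_U=\bigcup_{n\ge0}\hat S^{-n}\hat p^{-1}(Y_U).$$
The union is increasing, since the $G_z$ are admissible. So $\Omega_U$ is open and invariant, and $U\mapsto\Omega_U$ preserves unions and finite intersections.

If $\bar x$ is unprimed, then $\xi_x\in\Omega_U$ exactly when $p(x)\in Y_U$. By (6.3.i) and (5.6.i), it follows that $U\mapsto\Omega_U$ is injective and that $\mathcal B\cap\mathbb Z[\Omega_U]=\mathcal B(U)$.

To prove surjectivity, let $O\subseteq\Omega_X$ be open and invariant. Let $Y'$ be the union of the clopen sets $K\subseteq Y$ with $\hat p^{-1}(K)\subseteq O$. By (6.4),
$$1_E\in\mathcal B\ \text{ and }\ \hat E\subseteq O\quad\Longrightarrow\quad p(E)\subseteq Y'.\tag{6.5.1}$$
For such a $K$, formula (5.4), applied with neutral letters, shows that $J1_K$ is supported in $O$. It is the characteristic function of a set whose projection to $Y$ contains every $\phi_m^{-1}(K)$. Hence $\phi_m^{-1}(Y')\subseteq Y'$ for all $m$.

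By (4.1), $Y'$ is tail-invariant, say $Y'=Y_U$. Clearly $\Omega_U\subseteq O$. The reverse inclusion follows from (6.5.1) and the decomposition of constructible sets. Thus $P_X=P$.

Finally, (6.3.ii) shows that $L$ is locally nilpotent on $\mathbb Z[\Omega_U]/\mathcal B(U)$, so $1-L$ is invertible there. The inclusion $\mathcal B\to\mathcal D$ is therefore an equivalence of presentations. We conclude by (3.2) and (3.3). $\square$

## 7. The choice of the graph

We now choose $\Gamma$ so that $d$ is equivalent to a given presentation. Abbreviate $h\chi_w$ to $hw$. By (6.2),
$$d(hw)=hw-\sum_{w\xrightarrow{a}w'}(L_ah)w'\quad(w\ne\star),\qquad d(h\star)\in\mathcal H\star+\sum_{\star\xrightarrow{a}w'}(L_ah)w',$$
where the sums run over edges and $a$ denotes the label.

**7.1. Theorem.** *Let $\tilde\delta:\bigoplus_r\mathcal C\to\bigoplus_{i\ge0}\mathcal He_i$ be a presentation whose relations are word operators. There is a graph satisfying* (Γ1)–(Γ3), *with the $e_i$ among its vertices and $e_0=\star$, such that the inclusion $\bigoplus_i\mathcal He_i\to\mathcal B$ is part of an equivalence $\tilde\delta\to d$.*

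*Proof.* We build the graph by a sequence of moves of four types, starting with the creation of $e_0$. Vertices created by the first two types are called *single*. The other two types create a pair of *twins* $t_+,t_-$.

**(a) Generator.** Add a vertex $e_i$.

**(b) Children.** Given a single vertex, or a pair of twins, add two vertices $v,v'$, in this order. From the given vertex, or from each twin, draw a double edge to $v$ and an edge labelled $*$ to $v'$.

If the given vertex $w\ne\star$ is single, also draw a double edge from $w$ to the single vertex created just before $w$. Moreover, let $v_0=\star$ and let $v_{n+1}$ be the first child of $v_n$. If $w=v_n$ with $n\ge1$, also draw a double edge from $w$ to the $n$th vertex created after $\star$.

**(c) Relay.** Given a vertex $w$ and $a\in\Lambda_0$, add twins and an edge $t_+\to w$ labelled $a$. This is done at most once for each pair $(w,a)$. The edges later drawn from the twins to their children cancel in the difference, so
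$$d\big(h(t_+-t_-)\big)=ht_+-ht_--(L_ah)w.\tag{7.1.1}$$
The *depth* of these twins is one more than that of $w$. Vertices not belonging to relays have depth zero.

**(d) Relator.** Given a word operator $\omega$ involving existing vertices, first rewrite it as follows. In each term $\pm(L_\beta f)w$, replace $f$ by
$$R^Nf=\sum_{\gamma\in\{0,1,*\}^N}\pm L_\gamma f,\qquad N\ge1.$$
Then use (7.1.1), creating relays as needed, to remove all letters of $\gamma\beta$ except the first. The term becomes a sum of terms $\pm(L_af)w'$. Here all the $w'$ have depth $\operatorname{depth}(w)+|\beta|+N-1$, and each $w'$ occurs at most three times. Choose the numbers $N$ so that no depth is used by two different terms, in this or any earlier relator.

Now add twins $t_\pm$. Give each of them loops labelled $0$ and $1$, and an edge labelled $*$ to the other twin. For each term $\pm(L_af)w'$, draw an edge $t_\mp\to w'$ labelled $a$.

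By (5.4), the component of $d(h(t_+-t_-))$ at these twins is $(h-Rh)(t_+-t_-)$. It vanishes for $h=f\in\mathcal C$, and so
$$d\,k_\omega(f)=\omega(f),\qquad\text{where } k_\omega(f)=f(t_+-t_-)+\nu_\omega(f).\tag{7.1.2}$$
Here $\nu_\omega$ records the uses of (7.1.1). It is a word operator with values in the sum of the modules $\mathcal H(t'_+-t'_-)$ belonging to relays.

*The diagonal maps.* Let $B_n$ be the sum of the modules $\mathcal Hw$ over the vertices created at the $n$th move. Let $\mathcal H'$ be the $\mathcal C$-span of the basis elements (5.5) other than $1$. We associate a module $A_n$ to each move so that $d(A_n)\subseteq B_0+\dots+B_n$. The following table gives $A_n$ and the component $\Delta_n:A_n\to B_n$ of $d$.

| Move | $A_n$ | $\Delta_n$ |
|---|---|---|
| (a) | $0$ | $0$ |
| (b) | $\mathcal Hw$, or $\mathcal Ht_+$ for a pair | $h\mapsto\pm\big((L_0+L_1)h\,v+(L_*h)\,v'\big)$ |
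| (c) | $\mathcal H(t_+-t_-)$ | inclusion |
| (d) | $\mathcal H'(t_+-t_-)$ | $1-R$ |

Each $\Delta_n$ is $\mathcal C$-linear and injective, and its image has a free complement. For (b), the difference of the two coordinates is $\pm Rh$, and $R\mathcal H$ has a complement with basis $1_{I_0},1_{I_1}$. For (d), $(1-R)\mathcal H'$ has a complement in $\mathcal H$ with basis $1,\eta,1_{I_0},1_{I_1}$. For each move of type (b), (c) or (d), choose a basis $H_n$ of a complement of $\Delta_n(A_n)$ in $B_n$.

*The schedule.* We require that:

- every $e_i$ be created;
- every single vertex and every pair of twins receive children exactly once;
- one relator be created for each relation of $\tilde\delta$;
- one relator be created for each word operator $f\mapsto fb$, with $b$ in some $H_n$.

Each task takes finitely many moves, and each move gives rise to countably many tasks. So all of them can be carried out in one sequence.

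A vertex receives at most $4$ edges from its parents, $4$ further edges from moves (b), $6$ from relays, and $6$ from relators. Out-degrees are finite, and single vertices emit at most $7$ edges. This gives (Γ1). Passing to a first child and descending through the single vertices gives (Γ2). The vertices $v_n$ give (Γ3).

*The equivalence.* The target of $d$ is $\mathcal B=\bigoplus_nB_n$. Its domain is the direct sum of the $A_n$ and the modules $\mathcal C(t_+-t_-)$ belonging to relators. Each $\nu_\omega$ takes values in the sum of the $A_n$, so the domain is also
$$\bigoplus_nA_n\ \oplus\ \bigoplus_\omega k_\omega(\mathcal C).$$
By (7.1.2), the maps $k_\omega$ for the relations of $\tilde\delta$, together with the inclusion of $\bigoplus_i\mathcal He_i$, form an injective regular chain map $\tilde\delta\to d$.

In the quotient complex, the remaining relators map bijectively onto the modules $\mathcal Cb$, with $b\in H_n$. After dividing by this acyclic subcomplex we are left with a map
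$$\bigoplus_nA_n\longrightarrow\bigoplus_n\Delta_n(A_n).$$
It is triangular with bijective diagonal, and hence bijective.

The same argument works over each open set $U$, because the decompositions of the $B_n$ are $\mathcal C$-linear, while $d$ and the $\nu_\omega$ respect the filtration. So the chain map is an equivalence. $\square$

## 8. The main results

**8.1. Theorem.** *Let $P$ be an AF spectrum satisfying* (C), *let $\delta$ be an elementary presentation over $P$, and let $u\in\operatorname{coker}\delta$. There is a subshift $X$ such that $\mathcal O_X$ is purely infinite, has primitive ideal space $P$, and is $E(P)$-equivalent to $\operatorname{Cone}(\delta)$ with $[1]$ corresponding to $u$. One may require that $X$ be surjective or, alternatively, that $X\subseteq\{0,1\}^{\mathbb N}$.*

*Proof.* Apply (4.3) with $e_0$ representing $u$, followed by (5.7), (7.1), (6.5) and (3.2). This gives a surjective subshift.

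For two letters, repeat the construction with $e_0$ representing $0$ and $e_1$ representing $-u$. Then $[1]=0$, and the closed constructible set $E=\{s\ne e_1\}$ has class $u$. Number the letters $1,\dots,N$, and let $\kappa$ replace the letter $n$ by the word $01^n$. The set
$$X'=\{1^k\kappa(x):x\in X,\ 0\le k\le N\}\ \cup\ \{1^{N+1}\kappa(x):x\in E\}$$
is a binary subshift. Its constructible sets meet each of these $N+2$ layers in a constructible subset of $X$. By (6.4), no constructible set of $X$ or $X'$ is a singleton. So, by [12, Theorem 14.3], both algebras act faithfully on the corresponding $\ell^2$-spaces, where they are generated by the operators which prefix a letter.

Write $\ell^2(X')=\ell^2(X)^{N+1}\oplus\ell^2(E)$, and let $q=1\oplus\dots\oplus1\oplus1_E$. Prefixing $1$ moves up one layer, and this operator generates the matrix units compressed by $q$. Prefixing $0$ maps layer $n$ to layer $0$ by the $n$th generator of $\mathcal O_X$. Therefore
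$$\mathcal O_{X'}\cong qM_{N+2}(\mathcal O_X)q.$$
This is a full corner whose unit has class $(N+1)[1]+[1_E]=u$. $\square$

**8.2. Theorem.** *For a topological space $P$, the following are equivalent:*

(i) *$P\cong P_X$ for some subshift $X$ over a finite alphabet;*

(ii) *$P\cong\operatorname{Prim}\mathcal O_X$ for some $X\subseteq\{0,1\}^{\mathbb N}$ with $\mathcal O_X$ purely infinite;*

(iii) *$P$ is an AF spectrum satisfying* (C).

*Proof.* Proposition (2.6) gives (ii)$\Rightarrow$(i), and (2.4) gives (i)$\Rightarrow$(iii). For (iii)$\Rightarrow$(ii), apply (8.1) to the zero presentation. $\square$

**8.3. Theorem.** *For a nonzero purely infinite C\*-algebra $A$, the following are equivalent:*

(i) *$A\cong\mathcal O_X$ for some subshift $X$ over a finite alphabet;*

(ii) *$A\cong\mathcal O_X$ for some surjective subshift $X$ over a finite alphabet;*

(iii) *$A\cong\mathcal O_X$ for some subshift $X\subseteq\{0,1\}^{\mathbb N}$;*

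(iv) *$A\cong C^*(V,T)$ for some system with $V$ compact and $\operatorname{dom}T=V$;*

(v) *$A$ is unital, $\operatorname{Prim}A$ satisfies* (C), *and $A$ is stably isomorphic to $C^*(V,T)$ for some system $(V,T)$.*

*Proof.* Each of (ii) and (iii) implies (i), which implies (iv). By (2.4) and (2.6), (iv) implies (v).

Assume (v). By (2.6), $A$ is $\mathcal O_\infty$-stable, and $P=\operatorname{Prim}A$ equals $P(V,T)$. Since $A$ is unital, $P$ is an AF spectrum. By (3.3) and (4.2), $A$ is $E(P)$-equivalent to the cone of an elementary presentation. Apply either version of (8.1), with $u=[1_A]$. Then (E2) gives (ii) and (iii). $\square$

## 9. Applications

We call an algebra of the form $\mathcal O_X$, with a finite alphabet, a *subshift algebra*. All algebras below are nonzero.

**9.1. Corollary.**

(i) *If $A$ is a unital AF-algebra, then $A\otimes\mathcal O_\infty$ is a subshift algebra if and only if $\operatorname{Prim}A$ satisfies* (C).

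(ii) *A unital, separable, nuclear, $\mathcal O_2$-stable algebra is a subshift algebra if and only if its primitive ideal space has a basis of compact open sets and satisfies* (C).

*Proof.* Necessity follows from (2.4) and (2.6).

In (i), $A$ is stably isomorphic to the algebra of a graph without cycles [13]. This is the algebra of a system, and all its ideals are gauge-invariant. By (E1), the inclusion $A\to A\otimes\mathcal O_\infty$ is an $E(P)$-equivalence. We now argue as in (8.3).

In (ii), every ideal is KK-contractible, so the algebra is zero in $E(P)$ by (E1). Apply (8.1) to the zero presentation, and then (E2). $\square$

For instance, $C(2^{\mathbb N})\otimes\mathcal O_\infty$ is a subshift algebra, whereas the tensor product of $\mathcal O_\infty$ with the algebra in (2.5) is not.

With finitely many ideals, (C) is automatic and the answer can be stated without reference to dynamics.

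**9.2. Corollary.** *A purely infinite C\*-algebra with finitely many ideals is a subshift algebra if and only if it is unital, separable, nuclear and of real rank zero, and each of its simple subquotients satisfies the UCT and has free $K_1$-group.*

*Proof.* By [22], a separable purely infinite algebra with finitely many ideals is strongly purely infinite. It has real rank zero exactly when $K_0(I)\to K_0(I/I')$ is onto for all ideals $I'\subseteq I$.

The subquotients of a purely infinite $\mathcal O_X$ are algebras of restricted systems. So (3.3) gives this surjectivity, and embeds their $K_1$-groups in free groups $\mathbb Z[V]$. This proves necessity.

Conversely, let $A$ have the stated properties and put $P=\operatorname{Prim}A$. For $p\in P$, let $U_p$ be its smallest neighborhood. For an algebra $B$ over $P$, write $B_p=B(U_p)/B(U_p\setminus\{p\})$. Morphisms to $B$ from a copy of $\mathbb C$ placed at $p$ are the elements of $K_0(B(U_p))$, and countable direct sums are coproducts in $E(P)$ [10].

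Choose a countable discrete $P$-space $V_0$ and a morphism $C_0(V_0)\to A$ which is onto each $K_0(A(U_p))$, and hence onto each $K_0(A_p)$. Complete it to an exact triangle
$$B\longrightarrow C_0(V_0)\longrightarrow A.$$
Then $K_1(B_p)=0$. The group $K_0(B_p)$ is free, being an extension of a subgroup of a free group by $K_1(A_p)$.

Induction on the size of $U$ gives $K_1(B(U))=0$ for every open $U$. So bases of the groups $K_0(B_p)$ lift to $K_0(B(U_p))$. These lifts define a morphism $C_0(V_1)\to B$, with $V_1$ discrete, which is invertible by the five lemma and (E1). Thus $A$ is the cone of a matrix $\mathbb Z[V_1]\to\mathbb Z[V_0]$ whose entries are multiples of admissible pull-backs.

A point over $p$ is a retract: choose $y\in Y$ over $p$, and take the constant map to $y$ on a clopen neighborhood contained in $Y_{U_p}$. The presentation is therefore elementary, and (8.1) and (E2) finish the proof. $\square$

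Pure infiniteness cannot be omitted from (8.3). The identity map of the Cantor set has the commutative algebra $C(2^{\mathbb N}\times\mathbb T)$, which satisfies (8.3.iv). But if $\mathcal O_X$ is commutative, then every point of $X$ is fixed, so $X$ is finite and $\mathcal O_X=C(X\times\mathbb T)$.
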